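\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exa}[Thm]{Example}

\title{On extremes for Gaussian subordination without a rate of mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
This paper describes the extremes of an arbitrary finite-window transform of a stationary Gaussian process whose covariance tends to zero, however slowly or irregularly. There are three main results. First, the largest clusters, together with their times and shapes, are close in total variation to the largest points of an explicit Cox process, uniformly over the transform. A random change of scale therefore always gives the maximum an exponential limit. Second, Berman's condition is a special case of a comparison principle: two covariances that agree at short lags and differ by $o(1/\log k)$ produce the same extremes in total variation, for all transforms at once. Third, when a spectral density exists, the random intensity at the classical thresholds is a Gaussian multiplicative chaos, and we determine the closure of the set of limit laws of the number of clusters. It follows from the first result that the extremal index formula, previously known under near-Berman conditions, is always a lower bound. As an illustration, we extend the limit theorems of Mittal and Ylvisaker to arbitrary transforms.
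\end{abstract}

\section{Introduction}

Let $\{X_k\}_{k\in\Z}$ be a centered stationary Gaussian process in $\R^d$ with covariance $\Gamma(k)=\E X_kX_0'$. For a fixed $m\ge0$ and a measurable function $G$, put
\begin{equation}\label{eq:model}
Y_k=G(X_k,\dots,X_{k-m}),\qquad M_n=\max_{1\le k\le n}Y_k .
\end{equation}
We ask how $M_n$ and the largest clusters of $\{Y_k\}$ behave when $G$ has no regularity and the memory is restricted only by
\begin{equation}\label{eq:mix}
\Gamma(k)\to0,\qquad k\to\infty .
\end{equation}
For a Gaussian process, \eqref{eq:mix} is equivalent to mixing in the sense of ergodic theory.

For a scalar Gaussian sequence itself, three regimes are classical. If $\Gamma(k)\log k\to0$, the maximum behaves as in the i.i.d.\ case \citep{berman}; total variation bounds for the number of exceedances are due to \citet{hj}. If $\Gamma(k)\log k$ has a finite positive limit, the exceedances converge to a Cox process with lognormal intensity. If it increases to infinity regularly, the maximum is asymptotically normal. For the last two regimes see \citet{my} and \citet[Chapter 6]{llr}. Under a regularity condition on $\Gamma$, \citet{mccormick} recovered the Gumbel law by studentizing the maximum. \citet{lm} recently weakened the regularity needed for the normal limit. The basic tool of the classical theory is the normal comparison lemma \citep[Theorem 4.2.1]{llr}. A recent form, which allows singular covariances, is in \citet[Lemma 12]{cckk}. These inequalities concern orthants and rectangles.

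For a general $G$ the exceedance sets are arbitrary Borel sets, and the comparison lemma no longer applies. \citet{sh} used hypercontractivity instead and proved Poisson convergence under polynomial decay. \citet{bd} extended this to finite windows of multivariate causal linear processes with coefficients of order $o(l^{-1/2}/\log l)$, an assumption slightly stronger than Berman's condition. Both results lie in the first regime. We know of no result for general transforms beyond it.

We give a theory under \eqref{eq:mix}, with neither a rate nor regularity. Theorem \ref{T:cox} shows that the extremes are always asymptotically those of a Cox process of clusters. Theorem \ref{T:comp} is a comparison theorem for arbitrary transforms: at long lags, the extremes see the covariance only modulo $o(1/\log k)$. Theorem \ref{T:chaos} and Corollary \ref{C:class} identify the random intensity and its possible limits for processes with a spectral density. This covers the model of \citet{bd} with their decay assumption replaced by square summability. Theorem \ref{T:my} treats the regular strongly correlated case.

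There are two obstacles. Beyond Berman's regime the moments of the number of exceedances may be dominated by atypical samples, so they do not determine its law. Also, the spectral measure may be singular, so there may be no white noise component with which to smooth $G$. We attach to each exceedance a random weight, built from a kernel estimate of the intensity, which removes the atypical samples. The logarithm of the weight has Lipschitz constant $O(\sqrt{\log n})$ for the maximum norm on the sample. Because correlations are small, its conditional expectation given finitely many observations is nearly constant on the scale of the kernel. This is the only smoothness needed, and it has nothing to do with $G$.

Several ingredients come from earlier work. The use of hypercontractivity to exclude nearby clusters follows \citet{sh} and \citet{bd}. Deriving a Cox structure from insensitivity to small perturbations is an idea used by \citet{bl} for the Gaussian free field. Factorial moments were applied to thin intervals by \citet{bk}. Our kernel resembles the density estimator with a parametric start of \citet{hg}.

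\subsection{The basic model}

Throughout we assume \eqref{eq:mix} and
\begin{equation}\label{eq:nonsing}
\text{the covariance matrix of }(X_1',\dots,X_n')'\text{ is nonsingular for every }n .
\end{equation}
This is automatic if $d=1$ and $\Gamma(0)>0$ \citep[Proposition 5.1.1]{brockwell}, and it holds in the model of \citet[Section 3.3]{bd}.

Let $\mathcal G$ be the class of measurable $G:\R^{d(m+1)}\to\R$ whose level sets are Lebesgue null, that is, for which $Y_0$ has no atoms. The transform is used only to rank the observations and may depend on $n$. Vector-valued transforms and arbitrary exceedance sets are treated in Section \ref{S:thr}.

Let $\Sigma$ be the covariance matrix of $(X_{-2m}',\dots,X_m')'$, put $D=(3m+1)d$, and define
\[
V_k=\Sigma^{-1/2}(X_{k-2m}',\dots,X_{k+m}')'\in\R^D,\qquad R(k)=\E V_kV_0' .
\]
Each block $V_k$ has the standard Gaussian law $\gamma$, with density $\varphi$, and determines $Y_{k-m},\dots,Y_{k+m}$. Write $Y_k=g(V_k)$. We use $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ for the operator norm of a matrix or the total variation norm of a measure.

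\subsection{Peaks and the directing measure}

Call $k$ a \emph{peak} if $Y_k>Y_j$ for $k-m\le j<k$ and $Y_k\ge Y_j$ for $k<j\le k+m$. This event has the form $\{V_k\in P_G\}$ for a Borel set $P_G\subset\R^D$. Peaks represent clusters; when $m=0$ every time is a peak. For a Borel set $B\subset\R^D$, define
\[
\xi_n(B)=\sum_{k=1}^n\ind_B(V_k)\,\delta_{(k,V_k)} .
\]
We rank points $(k,y)$ by $g(y)$ and break ties by $k$. For a finite configuration $\sigma$, let $[\sigma]_K$ be the decreasing list of its $K$ highest points, or of all its points if there are fewer than $K$.

Choose $\epsilon_n\to0$ and $s_n\to\infty$ such that
\begin{equation}\label{eq:par}
\epsilon_n\ge\sup_{|k|>\sqrt n}\|R(k)\|,\qquad s_n(\epsilon_n+1/b)\to0,\qquad\text{where } b=b_n=2\sqrt{\log n}.
\end{equation}
Let $\rho=1-s_n/b^2$, and let $\kappa$ be the probability density on $\R^D$ proportional to $\exp(-\sqrt{1+|z|^2})$. Our kernel, which does not depend on $G$, is
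\begin{equation}\label{eq:kernel}
\lambda_n(x,y)=\ind\{|y|\le b\}\,e^{\langle y,x-y\rangle}\,(2b)^D\kappa\big(2b(x-\rho y)\big).
\end{equation}
Define a finite random measure on $\{1,\dots,n\}\times\R^D$ by
\[
\Lambda_n^B(\{k\}\times dy)=\ind_B(y)\lambda_n(V_k,y)\,dy .
\]
Let $\eta_n(B)$ be a Cox process directed by $\Lambda_n^B$: given $\{X_k\}$, it is Poisson with this mean measure. Finally, $\Pi_1<\Pi_2<\cdots$ are the points of a unit rate Poisson process on $(0,\infty)$.

\section{Main results}

\subsection{General limit theorems}

\begin{Thm}\label{T:cox}
Assume \eqref{eq:mix} and \eqref{eq:nonsing}. For every $K\ge1$,
\begin{equation}\label{eq:cox}
\sup_{G\in\mathcal G}\ \dtv\big([\xi_n(P_G)]_K,\ [\eta_n(P_G)]_K\big)\to0 .
\end{equation}
Let $M_n^{(1)}\ge M_n^{(2)}\ge\cdots$ be the heights of the peaks in $\{1,\dots,n\}$, and put
\[
T_n(t)=\sum_{k=1}^n\int_{P_G\cap\{g>t\}}\lambda_n(V_k,y)\,dy .
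\]
Then, along every sequence $G=G_n\in\mathcal G$, we have $\P(M_n=M_n^{(1)})\to1$ and
\begin{equation}\label{eq:pivot}
\big(T_n(M_n^{(1)}),\dots,T_n(M_n^{(K)})\big)\Rightarrow(\Pi_1,\dots,\Pi_K).
\end{equation}
\end{Thm}

\begin{Rem}
No thresholds, subsequences or domain of attraction are involved. At the relevant levels the summands of $T_n$ are uniformly $o(1)$; see Lemma \ref{L:kernel}. Thus $T_n$ estimates the intensity of high peaks from many observations at slightly lower Gaussian levels, and \eqref{eq:pivot} is a general counterpart of McCormick's studentized limit theorem.
\end{Rem}

The second theorem says which features of the covariance the extremes can detect. Neither process is required to satisfy Berman's condition.

\begin{Thm}\label{T:comp}
Let $\{X_k\}$ and $\{X_k^*\}$ both satisfy \eqref{eq:mix} and \eqref{eq:nonsing}. Suppose that $\Gamma(k)=\Gamma^*(k)$ for $|k|\le6m$ and
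\begin{equation}\label{eq:relB}
\|\Gamma(k)-\Gamma^*(k)\|\log k\to0 .
\end{equation}
Then, for every $K\ge1$,
\[
\sup_{G\in\mathcal G}\ \dtv\big([\xi_n(P_G)]_K,\ [\xi_n^*(P_G)]_K\big)\to0 .
\]
\end{Thm}

Berman's theorem follows by taking $d=1$, $m=0$, $G(x)=x$ and $\{X_k^*\}$ i.i.d. By Theorem \ref{T:chaos}(b) below, convergence to zero in \eqref{eq:relB} cannot be weakened to boundedness.

Both theorems rest on a point process result for general sets. Call a sequence of Borel sets $B_n\subset\R^D$ \emph{admissible} if, for some $c>0$ and all large $n$,
\begin{equation}\label{eq:adm}
\gamma(B_n)\le n^{-1+o(1)},\qquad \P(V_0\in B_n,V_k\in B_n)\le n^{-1-c},\quad1\le k\le3m .
\end{equation}

\begin{Thm}\label{T:sets}
Assume \eqref{eq:mix} and \eqref{eq:nonsing}. Let $B_n$ be admissible, and rank points by any measurable functions $g=g_n$ on $\R^D$ with null level sets. Then, for every $K\ge1$,
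\[
\dtv\big([\xi_n(B_n)]_K,\ [\eta_n(B_n)]_K\big)\to0 .
\]
If also $\|\Lambda_n^{B_n}\|\to\infty$ in probability, then the $\Lambda_n^{B_n}$-masses of the regions ranked above the $K$ highest points of $\xi_n(B_n)$ converge jointly in law to $(\Pi_1,\dots,\Pi_K)$.
\end{Thm}

\subsection{The limits at the classical thresholds}\label{S:thr}

Let $A_n\subset\R^{d(m+1)}$ be Borel sets and let $I_k=\ind_{A_n}(X_k,\dots,X_{k-m})$. Mark each cluster by its last exceedance, so that the number of clusters is
\[
N_n=\sum_{k=1}^nI_k(1-I_{k+1})\cdots(1-I_{k+m})=:\sum_{k=1}^n\ind_{B_n}(V_k).
\]
In this subsection we assume, besides \eqref{eq:mix} and \eqref{eq:nonsing}, that
\begin{equation}\label{eq:thr}
\sup_nn\E I_0<\infty,\qquad \E N_n\to\vartheta\in(0,\infty).
\end{equation}
In the setting of \citet{bd}, $Y_k$ is a vector, $\{I_0=1\}=\{Y_0\nleq u_n(\tau)\}$, and $e^{-\vartheta}$ is their limit $H(\tau)^{\theta(\tau)}$ for $\P(M_n\le u_n(\tau))$.

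\begin{Cor}\label{C:lower}
Every subsequential weak limit of $\sum_{k\le n}\ind_{B_n}(V_k)\delta_{k/n}$ is a Cox process on $[0,1]$, and the total mass $W$ of its directing measure satisfies $\E W\le\vartheta$. Moreover,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\P(I_1=\dots=I_n=0)\ge e^{-\vartheta}.
\end{equation}
The probability converges to $e^{-\vartheta}$ if and only if $\|\Lambda_n^{B_n}\|\to\vartheta$ in probability.
\end{Cor}

Thus long memory can only make an exceedance less likely in the limit, whatever the transform and the signs of the correlations. We next identify the intensity as a Gaussian multiplicative chaos in the sense of \citet{kahane}.

\begin{Thm}\label{T:chaos}
Define a centered Gaussian process $\{Z_{n,k}\}_{k\in\Z}$ in either of the following cases.
\begin{itemize}
\item[(a)] $\{X_k\}$ has a spectral density $f$. Let $\{Z_{n,k}\}_k$ be stationary with spectral density $f\,\ind\{\|f\|>n^{1/4}\}$.
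\item[(b)] $\Gamma(k)\log k\to Q$, a symmetric nonnegative definite matrix. Let $Z_{n,k}=Z/\sqrt{\log n}$ with $Z\sim N(0,Q)$.
\end{itemize}
Put $U_k=\Sigma^{-1/2}(Z_{n,k-2m}',\dots,Z_{n,k+m}')'$. Then the total variation distance between $\xi_n(B_n)$ and a Cox process directed by
\begin{equation}\label{eq:gmc}
\{k\}\times dy\ \mapsto\ \ind_{B_n}(y)\exp\Big(\langle y,U_k\rangle-\tfrac12\Var\langle y,U_k\rangle\Big)\gamma(dy)
\end{equation}
tends to zero.
\end{Thm}

In case (b), put $J=\Sigma^{-1/2}(I_d,\dots,I_d)'$, and let $\nu_n$ be the image of $n\ind_{B_n}\gamma$ under $y\mapsto J'y/\sqrt{\log n}$. Since $n\gamma(|y|>b)\to0$, the mass of $\nu_n$ outside a fixed compact set tends to zero. If $\nu_n\to\nu$ weakly, then \eqref{eq:gmc} shows that the cluster times converge to a homogeneous Poisson process with the random rate
\begin{equation}\label{eq:W}
W=\int_{\R^d}\exp\big(\langle v,Z\rangle-\tfrac12v'Qv\big)\,\nu(dv).
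\end{equation}
For $Q=0$ we get $W=\vartheta$, so the conclusion of \citet[Theorem 2.1]{bd} holds under Berman's condition itself.

Let $\mathcal L_\vartheta$ be the set of laws of the finite sums $e^{\chi_1}+\dots+e^{\chi_l}$ that have mean $\vartheta$, where $(\chi_1,\dots,\chi_l)$ is any Gaussian vector.

\begin{Cor}\label{C:class}
If $\{X_k\}$ has a spectral density, then the law of every $W$ in Corollary \ref{C:lower} lies in the weak closure of $\mathcal L_\vartheta$. In particular, either $W=0$ almost surely, or $\log W$ is distributed as a nondecreasing convex function of a standard normal variable. Conversely, every law in $\mathcal L_\vartheta$ is attained along the full sequence by some $\{X_k\}$ with a spectral density and some sets $A_n$.
\end{Cor}

So $W$ is either constant or has a tail at least as heavy as a lognormal one. For example, a negative binomial limit for $N_n$ is impossible.

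\begin{Exa}
Let $d=1$, $\Gamma(0)=1$ and $\Gamma(k)\log k\to q>0$, and let $\Phi$ be the standard normal distribution function. The transforms $h_1(x)=1/(1-\Phi(x))$ and $h_2(x)=1/(2\Phi(|x|)-1)$ both give standard Pareto marginals. For $m=0$ and $A_n=\{h_1\vee h_2>n\}$ we have $\nu=\delta_{\sqrt2}+\delta_0$. Hence, in the limit, the process $h_1(X_k)\vee h_1(X_{k-1})\vee h_2(X_k)$ exceeds the level $n$ in pairs at rate $W_1=e^{\sqrt2Z-q}$, and singly at rate $1$. The reciprocal of its mean cluster size is the random variable $(1+W_1)/(1+2W_1)$.
\end{Exa}

\subsection{An application to strongly correlated sequences}

Under the regularity conditions of \citet{my}, a single Gaussian factor accounts for the extremes of every instantaneous transform.

\begin{Thm}\label{T:my}
Let $d=1$ and $m=0$. Suppose that $r_k=\Gamma(k)$, $k\ge0$, is convex, $r_0=1$, $r_k\to0$, and $r_k\log k$ is eventually nondecreasing. Let $Z,\varepsilon_1,\varepsilon_2,\dots$ be i.i.d.\ standard normal. Then, for every $K\ge1$,
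\[
\sup_{G\in\mathcal G}\ \dtv\Big(\Big[\sum_{k\le n}\delta_{(k,X_k)}\Big]_K,\ \Big[\sum_{k\le n}\delta_{(k,\sqrt{r_n}Z+\sqrt{1-r_n}\,\varepsilon_k)}\Big]_K\Big)\to0 .
\]
\end{Thm}

\begin{Rem}
The dimension $d$ and the window $m$ are fixed in all our results. Theorems \ref{T:cox}, \ref{T:comp} and \ref{T:sets} allow singular spectral measures. We do not know whether Corollary \ref{C:class} extends to all of them.
\end{Rem}

\section{Preliminaries}

Section \ref{S:hyper} collects consequences of hypercontractivity, Section \ref{S:kernel} records the properties of the kernel, and Section \ref{S:interp} compares Cox processes. Constants $C,c>0$ do not depend on $n$, and inequalities are asserted for large $n$. Statements uniform in $G$ are proved along an arbitrary sequence $G_n$.

\subsection{Hypercontractivity}\label{S:hyper}

We use the following case of \citet[Theorem 1(i)]{cdp}. If $N_1,\dots,N_l$ are jointly Gaussian standard vectors whose joint covariance matrix is at most $(1+a)I$, and the functions $f_i$ take values in $[0,1]$, then
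\begin{equation}\label{eq:cdp}
\E\prod_{i=1}^lf_i(N_i)\le\prod_{i=1}^l\big(\E f_i(N_i)\big)^{1/(1+a)} .
\end{equation}
If all cross-covariance matrices have norm at most $r$, one may take $a=(l-1)r$.

By \eqref{eq:mix} and \eqref{eq:nonsing}, $\sup_{|k|>3m}\|R(k)\|<1$. Fix $k_0>3m$ such that $\|R(k)\|\le1/9$ for $|k|\ge k_0$. Likewise, disjoint windows of length $m+1$ have canonical correlations bounded away from one. So the indicators $I_k$ of any set $A_n\subset\R^{d(m+1)}$ satisfy
\begin{equation}\label{eq:pair}
\E I_0I_k\le(\E I_0)^{1+c},\qquad|k|>m .
\end{equation}
Two peaks are more than $m$ apart, and so are two last exceedances. Hence the sets $B_n$ of Section \ref{S:thr} are admissible, and so are the sets $P_G\cap\{g>t_n\}$ whenever $\P(Y_0>t_n)\le n^{-1+o(1)}$.

\begin{Lem}\label{L:mom}
Let $f_n:\R^D\to[0,1]$ satisfy $q_n:=\int f_n\,d\gamma\le n^{-1+o(1)}$. Then, for each $l\ge1$,
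\[
\E\Big(\sum_{k\le n}f_n(V_k)\Big)^l\le n^{o(1)},\qquad
\sum_{\substack{j,k\le n\\ k_0\le|j-k|\le2\sqrt n}}\E f_n(V_j)f_n(V_k)\le n^{-1/4}.
\]
\end{Lem}

\begin{proof}
By \eqref{eq:cdp}, the second sum is at most $4n^{3/2}q_n^{9/5}$. For the first claim, fix $a>0$ and choose $k_1$ with $\|R(k)\|\le a/l$ for $|k|\ge k_1$. Take the sum over one residue class modulo $k_1$ and expand its $l$th power. Since $f_n\le1$, \eqref{eq:cdp} bounds the expectation by $C\sum_{i\le l}(nq_n^{1/(1+a)})^i\le n^{la+o(1)}$. Add the classes by Minkowski's inequality and let $a\downarrow0$.
\end{proof}

\subsection{Properties of the kernel}\label{S:kernel}

Let $\zeta$ have density $\kappa$ and put $x_y=\rho y+\zeta/(2b)$. For $|y|\le b$,
\begin{equation}\label{eq:lip}
|x_y-y|\le\frac{s_n+|\zeta|}{b},\qquad|\nabla_x\log\lambda_n(x,y)|\le3b .
\end{equation}
Since $\varphi(x)e^{\langle y,x-y\rangle}=\varphi(y)e^{-|x-y|^2/2}$, every measurable $h\ge0$ satisfies
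\begin{equation}\label{eq:ident}
\int h(x)\lambda_n(x,y)\varphi(x)\,dx=\varphi(y)\,\E\big[h(x_y)e^{-|x_y-y|^2/2}\big],\qquad|y|\le b .
\end{equation}
Given $B=B_n$, write $w(x)=\int_B\lambda_n(x,y)\,dy$, so that $\|\Lambda_n^B\|=\sum_{k\le n}w(V_k)$.

\begin{Lem}\label{L:kernel}
If $\gamma(B)\le n^{-1+o(1)}$, then
\[
(1-o(1))\,\gamma(B\cap\{|y|\le b\})\le\int w\,d\gamma\le\gamma(B),\qquad\sup_xw(x)\le\omega_n:=Ce^{-s_n/16}.
\]
Here $\omega_n\to0$ and $\omega_n\ge n^{-o(1)}$.
\end{Lem}

\begin{proof}
The first claim is \eqref{eq:ident} with $h=1$. With $z=2b(x-\rho y)$ we have
\[
\lambda_n(x,y)\le e^{-s_n|y|^2/b^2}(2b)^De^{|z|/2}\kappa(z),
\]
and $e^{|z|/2}\kappa(z)$ is bounded and integrable. So the region $|y|\ge b/4$ contributes at most $Ce^{-s_n/16}$ to $w(x)$. On $|y|<b/4$ we have $\varphi\ge cn^{-1/8}$, so that region contributes at most $Cb^Dn^{1/8}\gamma(B)$. This is smaller, because $s_n=o(b)$.
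\end{proof}

\subsection{Comparison of Cox processes}\label{S:interp}

Let $\Lambda$ be a finite measure on $\{1,\dots,n\}\times\R^D$ with a density, and let $T(z)$ be the $\Lambda$-mass of the points ranked above $z$. Since the level sets of $g$ are null,
\begin{equation}\label{eq:push}
T\text{ maps }\Lambda\text{ to Lebesgue measure on }[0,\|\Lambda\|].
\end{equation}

\begin{Pro}\label{P:interp}
Let $(V_k^0)_{k\le n}$ and $(V_k^1)_{k\le n}$ be independent centered Gaussian arrays whose entries have law $\gamma$. Put $V^t=\sqrt{1-t}\,V^0+\sqrt t\,V^1$ and $\Delta_{jk}=\|\Cov(V_j^1,V_k^1)-\Cov(V_j^0,V_k^0)\|$. Let $\eta^i$ be the Cox process $\eta_n(B)$ built from $V^i$. Then, for every $a\ge0$,
\begin{equation}\label{eq:interp}
\dtv([\eta^0]_K,[\eta^1]_K)\le9K(K+1)a+9b^2\sum_{j,k:\ \Delta_{jk}>a/b^2}\Delta_{jk}\int_0^1\E\,w(V_j^t)w(V_k^t)\,dt .
\end{equation}
The same holds with $\lambda_n(x,y)$ replaced by $\lambda_n(x_0+\tau x,y)$, where $x_0\in\R^D$ and $0<\tau\le1$.
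\end{Pro}

\begin{proof}
Let $\Psi$ be a $[0,1]$-valued function of the list $[\cdot]_K$. For $v\in(\R^D)^n$, let $\eta_v$ be the Poisson process with density $\ind_B(y)\lambda_n(v_k,y)$, and put $H(v)=\E\Psi(\eta_v)$. For fixed $n$, the kernel and its first two $x$-derivatives are bounded and vanish for $|y|>b$. So $H$ has bounded continuous derivatives up to order two. Gaussian interpolation gives
\[
\E H(V^1)-\E H(V^0)=\frac12\int_0^1\sum_{j\ne k}\E\big\langle\Cov(V_j^1,V_k^1)-\Cov(V_j^0,V_k^0),\ \nabla_j\nabla_kH(V^t)\big\rangle\,dt .
\]
Differentiating the series for a finite Poisson process \citep[see][Chapter 19]{lp} gives, for $j\ne k$,
\[
\nabla_j\nabla_kH(v)=\int_B\int_B\E\big[\mathcal D_{z,z'}\Psi(\eta_v)\big]\ \nabla_x\lambda_n(v_j,y)\otimes\nabla_x\lambda_n(v_k,y')\,dy\,dy' .
\]
Here $z=(j,y)$, $z'=(k,y')$ and
\[
\mathcal D_{z,z'}\Psi(\sigma)=\Psi(\sigma+\delta_z+\delta_{z'})-\Psi(\sigma+\delta_z)-\Psi(\sigma+\delta_{z'})+\Psi(\sigma).
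\]
This difference is at most $2$ in absolute value. It vanishes if $\sigma$ has $K$ points above $z$, or $K$ points above $z'$. Its expectation is therefore at most $2\P(\Pi_K>T(z)\vee T(z'))$ in absolute value.

Now use $|\nabla_x\lambda_n|\le3b\lambda_n$. By \eqref{eq:push}, the pairs with $\Delta_{jk}\le a/b^2$ contribute in total at most
\[
9a\int_0^\infty\!\!\int_0^\infty\P(\Pi_K>t\vee t')\,dt\,dt'=9a\,\E\Pi_K^2=9K(K+1)a .
\]
For the remaining pairs, bound the probability by one. The modified kernel has all the properties used.
\end{proof}

We also need two standard facts. Poisson processes with finite mean measures $\mu$ and $\mu'$ are at total variation distance at most $\|\mu-\mu'\|$. If $\|\mu\|\le1$, a Poisson process with mean $\mu$ is within $\|\mu\|^2$ of the process that has at most one point and mean $\mu$. The law of the latter process is affine in $\mu$. Consequently, if $\mu_1,\dots,\mu_n$ are independent random measures of mass at most $\omega\le1$, then
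\begin{equation}\label{eq:lecam}
\dtv\Big(\mathrm{Cox}\Big(\sum_k\mu_k\Big),\ \mathrm{Poisson}\Big(\sum_k\E\mu_k\Big)\Big)\le2\omega\sum_k\E\|\mu_k\| .
\end{equation}

\section{Proofs of the Main Results}

We first deduce the other results from Theorem \ref{T:sets}, which is proved in Section \ref{S:key}.

\subsection{Proof of Theorem \ref{T:cox}}\label{S:pfcox}

Put $\delta_n=(\epsilon_n+1/\log n)^{1/3}$ and $p=n^{-1+\delta_n}$. Choose $t_n$ with $\P(Y_0>t_n)=p$, and let $B=P_G\cap\{g>t_n\}$, which is admissible. We claim that $S:=\|\Lambda_n^B\|\to\infty$ in probability.

If $Y_0>t_n$ and $Y_j\le t_n$ for $m<|j|\le2m$, then the first maximizer of $Y$ on $[-m,m]$ is a peak above $t_n$. So \eqref{eq:pair} gives $p\le(2m+1)\gamma(B)+2mp^{1+c}$. Since $\gamma(|y|>b)=n^{-2+o(1)}$, Lemma \ref{L:kernel} yields $\E S\ge cnp$. Splitting the lags at $k_0$ and $\sqrt n$, and using Lemma \ref{L:mom} and \eqref{eq:cdp},
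\[
\E S^2\le2k_0np+n^{-1/4}+n^2p^{2/(1+\epsilon_n)}\le Cn^{2\epsilon_n}(np)^2 .
\]
The Paley--Zygmund inequality gives $\P(S\ge cnp)\ge cn^{-2\epsilon_n}$.

All the $V_k$ are images of one standard Gaussian vector under linear maps of norm one. By \eqref{eq:lip}, $\log S$ is a $3b$-Lipschitz function of that vector. Gaussian concentration gives
\[
\P(|\log S-\E\log S|\ge t)\le2e^{-t^2/(18b^2)} .
\]
Comparing the last two bounds, we obtain
\[
\E\log S\ge\log(cnp)-Cb\sqrt{1+\epsilon_n\log n}\ge(\delta_n-C\delta_n^{3/2})\log n .
\]
The right side is much larger than $b$, so a second use of concentration proves the claim.

It follows that $\eta_n(B)$ has at least $K$ points with probability tending to one. By Theorem \ref{T:sets}, so does $\xi_n(B)$. On these events, the $K$ highest points do not change when $B$ is replaced by $P_G$. Both \eqref{eq:cox} and \eqref{eq:pivot} now follow from Theorem \ref{T:sets}. Finally, suppose $M_n>t_n$. Then the first maximizer in $[1,n]$ is a peak unless $Y_j>t_n$ for some $j\in[1-m,0]\cup[n+1,n+m]$, which has probability at most $2mp$. \qed

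\subsection{Proof of Theorem \ref{T:comp}}

Choose $\epsilon_n$, $s_n$ and $k_0$ to suit both processes. They then share $\Sigma$, the kernel, and the set $B$ of Section \ref{S:pfcox}. By that section, it suffices to compare $[\eta_n(B)]_K$ with $[\eta_n^*(B)]_K$.

Apply Proposition \ref{P:interp} with a fixed $a>0$. We have $R(k)=R^*(k)$ for $|k|\le3m$. Together with \eqref{eq:relB}, this shows that only pairs with $3m<|j-k|\le\sqrt n$ occur in \eqref{eq:interp}. For them, the cross-covariance of $V_j^t$ and $V_k^t$ has norm at most some fixed $r<1$, and at most $1/9$ if $|j-k|\ge k_0$. By \eqref{eq:cdp}, the last term in \eqref{eq:interp} is at most
\begin{equation}\label{eq:short}
Cb^2\big(np^{2/(1+r)}+n^{3/2}p^{9/5}\big)\to0 .
\end{equation}
Let $a\downarrow0$. \qed

\subsection{Proofs of the results in Section \ref{S:thr}}

Here $B=B_n$ is the set of Section \ref{S:thr}, so $p:=\gamma(B)=O(1/n)$. Rank points by the first coordinate of $y$. All the point processes below have a bounded mean number of points. By Markov's inequality, closeness of the lists $[\cdot]_K$ for every $K$ then implies closeness of the whole processes. In particular, Theorem \ref{T:sets} gives
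\begin{equation}\label{eq:full}
\dtv(\xi_n(B),\eta_n(B))\to0 .
\end{equation}

\begin{proof}[Proof of Corollary \ref{C:lower}]
The rescaled times of $\eta_n(B)$ form a Cox process directed by $\sum_kw(V_k)\delta_{k/n}$. These measures have expected mass at most $\E N_n$, so they are tight. Along a subsequence on which they converge in law, the Cox processes converge too, and Fatou's lemma gives $\E W\le\vartheta$. With \eqref{eq:full}, this proves the first statement.

The probabilities of $\{I_1=\dots=I_n=0\}$ and $\{N_n=0\}$ differ by at most $m\E I_0\to0$. Their subsequential limits are $\E e^{-W}\ge e^{-\E W}\ge e^{-\vartheta}$. Equality holds throughout exactly when $W=\vartheta$ almost surely.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:chaos}]
In both cases $C_n:=\Cov(U_k)\to0$. We first show that for each $a>0$ there is $c_1\in(0,1)$ such that
\begin{equation}\label{eq:count}
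\#\{(j,k)\in[1,n]^2:\ \|R(j-k)-\E U_jU_k'\|>a/b^2\}\le Cn^{2-c_1}.
\end{equation}
In case (a), the differences are formed from the Fourier coefficients of $f\ind\{\|f\|\le n^{1/4}\}$. By Parseval's identity, their squared norms sum over all lags to at most $Cn^{1/4}$. Hence at most $Cn^{1/4}b^4$ lags are exceptional. In case (b), $R(k)\log|k|\to JQJ'$ and $\E U_jU_k'=JQJ'/\log n$. So no lag with $n^{1-c_1}\le|k|\le n$ is exceptional if $c_1$ is small.

Apply Proposition \ref{P:interp} with $V^0=V$ and $V_k^1=U_k+(I-C_n)^{1/2}\varepsilon_k$, where the $\varepsilon_k$ are i.i.d.\ with law $\gamma$ and independent of $U$. Choose $k_1$ such that $\|R(k)\|\le c_1/4$ for $|k|\ge k_1$. By \eqref{eq:cdp} and \eqref{eq:count}, the pairs with $|j-k|\ge k_1$ contribute at most $Cb^2n^{2-c_1}p^{2-c_1/2}\to0$ to \eqref{eq:interp}.

For $0<|j-k|<k_1$, the cross-covariance of $V_j^t$ and $V_k^t$ has norm at most $1-t/2$. Applying \eqref{eq:cdp} to $w/\omega_n$ gives
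\[
\int_0^1\E\,w(V_j^t)w(V_k^t)\,dt\le\omega_np\int_0^1(p/\omega_n)^{t/4}\,dt\le\frac{C\omega_np}{\log n}.
\]
So these pairs contribute $O(\omega_n)$. Letting $a\downarrow0$, we may replace $\eta_n(B)$ by $\eta^1$ in \eqref{eq:full}.

Given $U$, the vectors $V_k^1$ are independent. By \eqref{eq:lecam}, $\eta^1$ is within $O(\omega_n)$ of the Cox process with density $\ind_B(y)\E[\lambda_n(V_k^1,y)\mid U_k]$. The part of \eqref{eq:gmc} with $|y|>b$ has expected mass $o(1)$. It therefore remains to prove that, uniformly in $|y|\le b$,
\begin{equation}\label{eq:L1}
\E\Big|\frac{\E[\lambda_n(V_k^1,y)\mid U_k]}{\varphi(y)}-e^{\langle y,U_k\rangle-y'C_ny/2}\Big|\to0 .
\end{equation}
Write $U_k=C_n^{1/2}N$ with $N\sim\gamma$. Given $V_k^1=x$, the law of $N$ is $N(C_n^{1/2}x,I-C_n)$. By \eqref{eq:ident}, the two terms in \eqref{eq:L1} are the densities, with respect to the law of $N$, of the measures
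\[
\E\big[e^{-|x_y-y|^2/2}\,N(C_n^{1/2}x_y,I-C_n)\big]\qquad\text{and}\qquad N(C_n^{1/2}y,I).
\]
Their difference tends to zero in total variation, uniformly in $y$, by \eqref{eq:lip} and $C_n\to0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:class}]
The total mass of \eqref{eq:gmc} has mean $\E N_n\to\vartheta$. Discretizing $y$ approximates it in $L^1$ by finite sums of jointly lognormal variables. A mixed Poisson law determines its mixing law, so the first claim follows.

The logarithm of such a sum is a convex function of a standard Gaussian vector. By Ehrhard's inequality \citep{ehrhard}, $\Phi^{-1}$ composed with its distribution function is concave. Equivalently, its quantile function composed with $\Phi$ is convex. Under weak convergence, quantile functions converge almost everywhere. The limit is a nondecreasing convex function with values in $[-\infty,\infty)$, so it is either identically $-\infty$ or finite everywhere.

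For the converse, let $(\chi_1,\dots,\chi_d)$ be Gaussian with covariance $2Q$, and put $c_j=\E e^{\chi_j}$. Take $m=0$, $\Gamma(0)=I$ and $\Gamma(k)=Q/\log(|k|+k_2)$ for $k\ne0$, where $\log k_2>\|Q\|$. A convex sequence decreasing to zero is the sequence of Fourier coefficients of an even nonnegative integrable function \citep[Chapter V, Theorem 1.5]{zygmund}. So $\Gamma$ is a covariance with a spectral density, and it has a nonsingular white noise component. Let $A_n=\bigcup_j\{x_j>t_{n,j}\}$, where $n(1-\Phi(t_{n,j}))=c_j$. Then $\nu_n\to\sum_jc_j\delta_{\sqrt2e_j}$, and \eqref{eq:W} gives $W=\sum_jc_je^{\sqrt2Z_j-Q_{jj}}$. This has the law of $\sum_je^{\chi_j}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:my}}

The sequence $\tilde r_k=(r_k-r_n)_+/(1-r_n)$ is convex and decreases to zero, so it is a correlation function. We may thus write $X_k=\sqrt{r_n}Z+\sqrt{1-r_n}\,V_k^0$ for $k\le n$, where $V^0$ has correlations $\tilde r_k\le r_k$ and is independent of $Z$. By Theorem \ref{T:cox} we may replace the first point process by $\eta_n(\R)$. By dominated convergence we may then condition on $Z=z$.

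Let $\varphi_z$ be the $N(\sqrt{r_n}z,1-r_n)$ density and let $h=\varphi_z/\varphi$. Then $|(\log h)'(x)|\le C(r_n|x|+1)$, with $C$ depending on $z$, and $h=n^{o(1)}$ on $[-b,b]$. Since $r_n\le\epsilon_n$, it follows from \eqref{eq:par}, \eqref{eq:lip} and \eqref{eq:ident} that
\begin{equation}\label{eq:phiz}
\int\lambda_n(x,y)\varphi_z(x)\,dx=(1+o(1))\varphi_z(y)\qquad\text{uniformly in }|y|\le b .
\end{equation}
Fix $A\ge1$ and choose $t$ so that $B=\{g>t\}\cap[-b,b]$ satisfies $n\int_B\varphi_z=A$. Then $\gamma(B)\le n^{-1+o(1)}$, so $w\le\omega_n$.

Apply Proposition \ref{P:interp} with $a=0$, $V_k^1=\varepsilon_k$ and the kernel $\lambda_n(\sqrt{r_n}z+\sqrt{1-r_n}\,x,y)$. By \eqref{eq:cdp} and \eqref{eq:phiz}, the bound is at most
\[
18b^2n\sum_{k=1}^n\tilde r_k\,(2A/n)^{2/(1+\tilde r_k)} .
\]
The terms with $k\le\sqrt n$ contribute $o(1)$, as in \eqref{eq:short}. For $\sqrt n<k\le n$, the monotonicity of $r_k\log k$ gives $\tilde r_k\le4r_n\log(n/k)/\log n$. These terms contribute at most
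\[
\frac{Cr_n}{n}\sum_{k\le n}\log(n/k)\,(n/k)^{8r_n}=O(r_n).
\]
By \eqref{eq:lecam} and \eqref{eq:phiz}, $\eta^1$ is within $o(1)$ of the Poisson process with density $\ind_B\varphi_z$. So is the restriction to $B$ of an i.i.d.\ sample from $\varphi_z$, and that sample lies in $[-b,b]$ with probability tending to one. The Poisson process has fewer than $K$ points with probability $\P(\Pi_K>A)$. Let $A\to\infty$. \qed

\subsection{Proof of Theorem \ref{T:sets}}\label{S:key}

Since $n\gamma(|y|>b)\to0$, we may assume $B=B_n\subset\{|y|\le b\}$. Write $\xi$, $\eta$ and $\Lambda$ for $\xi_n(B)$, $\eta_n(B)$ and $\Lambda_n^B$, and let $T$ be as in \eqref{eq:push}. For a tuple $\mathbf z=(z_1,\dots,z_l)$ with $z_i=(k_i,y_i)$, put
\[
\mathbf T(\mathbf z)=\big(\|\Lambda\|,T(z_1),\dots,T(z_l)\big).
\]
For a configuration $\sigma$, let $\sigma^{(l)}$ be the counting measure on its ordered $l$-tuples of distinct points. The main step is the following comparison of weighted factorial moment measures.

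\begin{Lem}\label{L:key}
Let $F(t_0,\dots,t_l)$ be a Lipschitz function from $[0,\infty)^{l+1}$ to $[0,1]$. Suppose that $F$ has compact support, or that it does not depend on $t_0$ and has compact support in the other variables. Define
\[
\alpha(d\mathbf z)=\E\big[F(\mathbf T(\mathbf z))\,\xi^{(l)}(d\mathbf z)\big],\qquad
\beta(d\mathbf z)=\E\big[F(\mathbf T(\mathbf z))\,\eta^{(l)}(d\mathbf z)\big].
\]
Then $\|\alpha-\beta\|\to0$.
\end{Lem}

\begin{proof}
The case $l=0$ is trivial. Since $\eta$ is Cox, $\eta^{(l)}$ may be replaced by $\Lambda^{\otimes l}$ in $\beta$. Put $F_*=\prod_{i=1}^l(1+t_i)^{-2}$ and write $F=(F+F_*)-F_*$. By linearity, it suffices to treat functions $F$ with
\begin{equation}\label{eq:F}
0<F\le CF_*,\qquad|\log F(\mathbf t)-\log F(\mathbf t')|\le C\sum_{i=0}^l\Big|\log\frac{1+t_i}{1+t_i'}\Big| .
\end{equation}
By \eqref{eq:push} we have $\int(1+T)^{-2}d\Lambda\le1$, so $\|\beta\|\le C$.

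\medskip\noindent\textit{Step 1: removal of nearby times.}
Let $\mathcal E$ be the event that the times of any two points of $\xi$ differ by more than $\sqrt n$, and that
\begin{equation}\label{eq:local}
\sum_{j\le n:\ |j-k|\le\sqrt n}w(V_j)\le2k_0\omega_n\qquad\text{for all }k\le n .
\end{equation}
We claim that $\P(\mathcal E^c)\le n^{-c}$. For the first requirement, use \eqref{eq:adm} at lags up to $3m$, then \eqref{eq:cdp} at the other lags below $k_0$, and Lemma \ref{L:mom} at the remaining lags.

For \eqref{eq:local}, put $f_n=w/\omega_n$, which satisfies the hypothesis of Lemma \ref{L:mom}. If \eqref{eq:local} fails, then in some window and some residue class modulo $k_0$ the values $f_n(V_j)$ have a sum $S>2$. Their products over distinct pairs then sum to at least $S^2-S>2$. By Lemma \ref{L:mom} and Markov's inequality, this has probability at most $n^{-1/4}$.

The Cauchy--Schwarz inequality and Lemma \ref{L:mom} now give
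\begin{equation}\label{eq:bad}
\E\big[(\|\xi\|^l+\|\Lambda\|^l)\ind_{\mathcal E^c}\big]\to0 .
\end{equation}
Call $\mathbf z$ \emph{separated} if its times differ pairwise by more than $\sqrt n$. Define $\mathbf T^\circ(\mathbf z)$ like $\mathbf T(\mathbf z)$, but after deleting from $\Lambda$ all times within $\sqrt n$ of some $k_i$. Define $\alpha^\circ$ and $\beta^\circ$ like $\alpha$ and $\beta$, but with $\mathbf T^\circ$ in place of $\mathbf T$ and restricted to separated tuples.

On $\mathcal E$, the coordinates of $\mathbf T$ and $\mathbf T^\circ$ differ by at most $2lk_0\omega_n$. So $F(\mathbf T^\circ)=(1+O(\omega_n))F(\mathbf T)$ by \eqref{eq:F}. Also on $\mathcal E$, every tuple charged by $\xi^{(l)}$ is separated. Finally, on $\mathcal E$ the integral of $F(\mathbf T)$ against $\Lambda^{\otimes l}$ over the nonseparated tuples is $O(\omega_n)$. To see this, integrate one member of a close pair using \eqref{eq:local}, and the other variables using \eqref{eq:push}. Together with \eqref{eq:bad}, these facts give
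\begin{equation}\label{eq:step1}
\|\beta-\beta^\circ\|\to0,\qquad\|\alpha-\alpha^\circ\|\le o(1)\|\alpha^\circ\|+o(1).
\end{equation}

\medskip\noindent\textit{Step 2: comparison of densities.}
Fix a separated tuple $\mathbf z$ with $\mathbf y=(y_1,\dots,y_l)\in B^l$. The covariance matrix of $\mathbf V=(V_{k_1},\dots,V_{k_l})$ is within $l\epsilon_n$ of the identity. Write its density as $q(\mathbf x)\prod_i\varphi(x_i)$. Then $\log q$ is a constant plus a quadratic form of norm $O(\epsilon_n)$. With $\Delta=|\mathbf x-\mathbf y|$, this gives
\begin{equation}\label{eq:q}
|\log q(\mathbf x)-\log q(\mathbf y)|\le C\epsilon_n(b\Delta+\Delta^2).
\end{equation}

Every time $j$ that enters $\mathbf T^\circ(\mathbf z)$ is more than $\sqrt n$ away from all the $k_i$. Gaussian regression gives $V_j=V_j^\perp+L_j\mathbf V$, where $\|L_j\|\le C\epsilon_n$ and the family $(V_j^\perp)$ is independent of $\mathbf V$. Keeping $\mathbf z$ fixed, use this representation to define
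\[
\psi(\mathbf x)=\E\big[F(\mathbf T^\circ(\mathbf z))\mid\mathbf V=\mathbf x\big]>0 .
\]
Changing $\mathbf V$ from $\mathbf y$ to $\mathbf x$ moves each such $V_j$ by at most $C\epsilon_n\Delta$. By \eqref{eq:lip}, it multiplies each $\lambda_n(V_j,\cdot)$ by a factor between $e^{-C\epsilon_nb\Delta}$ and $e^{C\epsilon_nb\Delta}$. The same is then true of each coordinate of $\mathbf T^\circ(\mathbf z)$. Hence, by \eqref{eq:F},
\begin{equation}\label{eq:psi}
|\log\psi(\mathbf x)-\log\psi(\mathbf y)|\le C\epsilon_nb\Delta .
\end{equation}

The densities of $\alpha^\circ$ and $\beta^\circ$ at $\mathbf z$ are
\[
q(\mathbf y)\psi(\mathbf y)\prod_i\varphi(y_i)\qquad\text{and}\qquad\int q(\mathbf x)\psi(\mathbf x)\prod_i\lambda_n(x_i,y_i)\varphi(x_i)\,d\mathbf x .
\]
By \eqref{eq:ident}, the second divided by the first equals
\[
\E\Big[\frac{q(\mathbf x)\psi(\mathbf x)}{q(\mathbf y)\psi(\mathbf y)}\,e^{-\Delta^2/2}\Big],\qquad x_i=\rho y_i+\frac{\zeta_i}{2b},
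\]
where the $\zeta_i$ are independent with density $\kappa$. By \eqref{eq:lip}, $b\Delta\le\Theta:=ls_n+\sum_i|\zeta_i|$. By \eqref{eq:q} and \eqref{eq:psi}, the ratio lies between
\[
\E\exp(-C\epsilon_n\Theta-\Theta^2/b^2)\qquad\text{and}\qquad\E\exp(C\epsilon_n\Theta).
\]
These bounds do not depend on $\mathbf z$. Both tend to one, by \eqref{eq:par} and the exponential tails of $\kappa$. Since $\|\beta^\circ\|=O(1)$, we conclude that $\|\alpha^\circ-\beta^\circ\|\to0$ and $\|\alpha^\circ\|=O(1)$. Now \eqref{eq:step1} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sets}]
Fix $A>1$ and two Lipschitz functions with values in $[0,1]$: a function $h$ supported in $[0,A]$, and a function $F$ supported in $[0,A]^K$. Give a decreasing list $\mathbf z$ of length $j<K$ the weight $h(\|\Lambda\|)$, and one of length $K$ the weight $F(T(z_1),\dots,T(z_K))$. For $\sigma=\xi$ or $\eta$, define
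\[
\mu^\sigma(\cdot)=\E\big[\text{weight of }[\sigma]_K;\ [\sigma]_K\in\cdot\,\big].
\]
We show that $\|\mu^\xi-\mu^\eta\|\to0$.

Say that a point \emph{obstructs} a list $\mathbf z$ of length $j$ if $j<K$, or if $j=K$ and the point ranks above $z_K$. A decreasing list of points of $\sigma$ equals $[\sigma]_K$ exactly when the number $N$ of other points of $\sigma$ that obstruct it is zero. For every $L\ge1$, Bonferroni's inequality gives
\[
\Big|\ind\{N=0\}-\sum_{i<L}(-1)^i\binom Ni\Big|\le\binom NL .
\]
Multiply by the weight, sum over the lists of length $j$, and take expectations. The term $\binom Ni$ becomes $1/i!$ times a marginal of the weighted factorial moment measure of order $j+i$. That measure is restricted to a deterministic set, on which the first $j$ points are decreasing and the last $i$ obstruct them.

Where the weight is nonzero, all $j+i$ points satisfy $T\le A$. We can therefore insert compactly supported cutoffs in these variables without changing anything. Lemma \ref{L:key} then shows that each term for $\xi$ is within $o(1)$, in total variation, of the corresponding term for $\eta$. By \eqref{eq:push}, the latter has mass at most $A^{j+i}/i!$. Hence
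\[
\limsup_{n\to\infty}\|\mu^\xi-\mu^\eta\|\le2(K+1)A^{K+L}/L!,
\]
and the right side tends to zero as $L\to\infty$.

By \eqref{eq:push}, the values of $T$ at the points of $\eta$ can be realized as the points $\Pi_i\le\|\Lambda\|$, with $(\Pi_i)$ independent of $\Lambda$. Choose $h=1$ on $[0,A-1]$ and $F=1$ on $[0,A-1]^K$. Then $[\eta]_K$ has weight one whenever $\Pi_K\le A-1$. Each $\mu^\sigma$ is dominated by the law of $[\sigma]_K$, so
\[
\limsup_{n\to\infty}\dtv([\xi]_K,[\eta]_K)\le\P(\Pi_K>A-1).
\]
Letting $A\to\infty$ proves the first assertion.

For the second, take $h=0$ and let $F$ be arbitrary. If $\|\Lambda\|\to\infty$ in probability, then $\|\mu^\eta\|\to\E F(\Pi_1,\dots,\Pi_K)$. So $\|\mu^\xi\|$ has the same limit, which is the stated convergence in law.
\end{proof}

\end{document}
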